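\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\St}{\mathsf S}
\newcommand{\Rot}{\mathsf O}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE\bfseries Super-logarithmic coarsening\\[1mm] in the Cahn--Hilliard equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the problem of bounding from below the rate at which a solution of the Cahn--Hilliard equation coarsens. Upper bounds on this rate are known from the work of Kohn and Otto, whereas a lower bound requires following a solution through infinitely many changes of topology. For every minority volume fraction up to $1/30$, we construct a solution in the plane whose energy density is comparable to $\exp(-\kappa\sqrt{\log t})$ at all large times. Its length scale therefore outgrows every power of $\log t$. The initial datum is an exponentially small, limit-periodic perturbation of a stationary lattice of droplets, and no noise or forcing is used. A range of slower laws can be prescribed in the same way. The proof combines a rigidity theorem for almost stationary droplet lattices with a logarithmic convexity estimate, which bounds the cost of triggering each generation of droplets from time zero. We do not reach a power law.
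\end{abstract}

\section{Introduction}

After a quench, a binary mixture separates into domains of two phases, and these domains keep growing as long as there is room. The standard diffuse interface description of this process is the Cahn--Hilliard equation \cite{CH},
\begin{equation}\label{CH}
\partial_tu=\Delta\mu,\qquad \mu=-\Delta u+W'(u),\qquad W(s)=\tfrac14(1-s^2)^2 .
\end{equation}
In a large system the progress of coarsening is measured by the energy per unit volume,
\begin{equation}\label{density}
E(t)=\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}e(u(t))\de x,\qquad e(u)=\tfrac12|\nabla u|^2+W(u),
\end{equation}
whose inverse is a typical domain size. The predicted behaviour is $E(t)\sim t^{-1/3}$ in dimension two or more \cite{LS}, and $E(t)\sim1/\log t$ in dimension one \cite{Langer}.

Kohn and Otto \cite{KO} proved the time-averaged estimate $T^{-1}\int_0^TE^2\de t\gtrsim T^{-2/3}$, uniformly in the size of the system. Off-critical mixtures were treated in \cite{CNO}. These results limit the speed of coarsening. No converse can hold for all data, since \eqref{CH} has many periodic steady states, and it is difficult even to exhibit one solution that coarsens quickly at all times. The sharp interface limit of \cite{ABC} applies only while the interfaces stay smooth, and the ripening analysis of \cite{AF} concerns finitely many droplets in the limit model. In one dimension, well separated layers move exponentially slowly \cite{BX}, which corresponds to the logarithmic law. More is known for reduced models. Conlon \cite{Conlon} proved two-sided bounds for the Lifshitz--Slyozov--Wagner equation. The work closest in aim to ours is that of Eichenberg \cite{Ei}, who constructed special solutions with the expected rate for a lattice model of mass exchange, by inserting particles and solving backward in time. Equation \eqref{CH} cannot be solved backward in general.

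The question we consider is whether the equation itself can sustain coarsening beyond the logarithmic scale:
\begin{equation}\label{problem}
\text{find a well-mixed datum for which $(\log t)^nE(t)\to0$ as $t\to\infty$, for every $n$.}
\end{equation}
By \emph{well-mixed} we mean that $u(0)-m$ is the divergence of a bounded field, for some $m\in(-1,1)$. Then both phases occupy a positive volume fraction and the initial length scale in the sense of \cite{KO} is finite. To our knowledge no such datum was known. We solve \eqref{problem} in the plane, and hence in all higher dimensions. Theorem \ref{thm:main} provides, for all $-1<m\le-14/15$ and all small $\kappa>0$, a solution with
\begin{equation}\label{law}
c\,e^{-\kappa\sqrt{\log t}}\le E(t)\le C\,e^{-\kappa\sqrt{\log t}}\qquad\text{for all large }t .
\end{equation}
This falls short of the law $t^{-1/3}$, and indeed of any power law. The data are also specially chosen, and we make no claim about random ones.

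Our solution visits a sequence of square lattices of droplets, each with half as many droplets per unit area as the previous one. Each lattice is unstable, but the perturbation that destabilises it must be placed in the initial datum and must survive all the earlier generations. We avoid any description of the collapse of a droplet. Instead we use the logarithmic convexity method, developed for backward uniqueness in \cite{AN,BT} (see also \cite{LM}), to bound an adjoint state from below. This requires only a bound on the length of the past trajectory. Such a bound follows, as in \cite{Simon}, from an inequality of {\L}ojasiewicz type. We need its constant to be polynomial in the lattice spacing, and we obtain this from a quantitative uniqueness theorem for almost stationary states (Theorem \ref{thm:rigid}). Stationary droplets were constructed in \cite{WW}; here we have to identify all almost stationary states in a symmetry class.

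Section \ref{sec:model} describes this class. Section \ref{sec:prelim} gathers the results we quote and the basic estimates, including logarithmic convexity. Section \ref{sec:static} treats almost stationary states, and Section \ref{sec:constr} contains the construction.

\section{Mathematical model}\label{sec:model}

On the torus $\T_\ell=\R^2/\ell\Z^2$, equation \eqref{CH} conserves the mean of $u$ and dissipates the energy $\E(u)=\int_{\T_\ell}e(u)$:
\begin{equation}\label{dissip}
\ddt\E(u)=-D,\qquad D=\int_{\T_\ell}|\nabla\mu|^2 .
\end{equation}
The planar transition profile is $q(s)=\tanh(s/\sqrt2)$. It satisfies $q'=\sqrt{2W(q)}$ and has energy
\[
\sigma=\int_\R (q')^2=\int_{-1}^1\sqrt{2W}
\]
per unit length. We write the mean of $u$ as $m=2\phi-1$, so that $\phi$ is the volume fraction of the phase $u\approx1$, and we set $\gamma=2\sigma\sqrt{\pi\phi}$. If this phase consists of $k$ equal discs in $\T_\ell$, then $\sigma$ times its perimeter is $\sqrt k\,\gamma\ell$.

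Let $G$ be the symmetry group of the square $[-1,1]^2$, and let
\[
X_\ell=\{u\in C^\infty(\T_\ell):\ u\text{ has mean }m,\ \ u\circ g=u\text{ for all }g\in G\}.
\]
This class is preserved by the flow. In $\T_1$ we single out the points $\mathbf a=(\frac12,0)$, $\mathbf a'=(0,\frac12)$ and $\mathbf c=(\frac12,\frac12)$. The group $G$ fixes $0$ and $\mathbf c$, and $\{\mathbf a,\mathbf a'\}$ is one of its orbits. In particular, translation by $\ell\mathbf c$ preserves $X_\ell$.

Let $\Rot$ be the rotation by $\pi/4$. If $\bar u\in X_{\ell/\sqrt2}$, then $\bar u\circ\Rot$ belongs to $X_\ell$, is invariant under translation by $\ell\mathbf c$, and has twice the energy of $\bar u$. Thus a lattice with one droplet per cell of side $\ell/\sqrt2$ is also a lattice with two droplets per cell of side $\ell$. One generation of coarsening will consist in passing from two droplets to one in the larger cell.

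\section{Preliminaries and basic estimates}\label{sec:prelim}

We write $\norm\cdot$ for the norm of $L^2(\T_\ell)$ and $\norm z_s=\norm{(1-\Delta)^{s/2}z}$. For functions of mean zero we set $(z,w)_*=\int z\,(-\Delta)^{-1}w$ and $\norm z_*^2=(z,z)_*$. The constants in the Sobolev and interpolation inequalities for the norms $\norm\cdot_s$ are independent of $\ell\ge1$.

The side $\ell$ is always taken large, depending on $\phi$. In an expression such as $\ell^C$, the exponent $C$ is an absolute constant. Multiplicative constants $c,C>0$ may depend on $\phi$ and are often absorbed into $\ell^C$. Constants of both kinds may vary between formulas. We use two hypotheses.
\begin{enumerate}[font=\bfseries,label=A\arabic*.,ref=\textbf{A\arabic*}]
\item\label{A1} $0<\phi\le1/30$. Then $\frac32\gamma<\sigma$ and $\sqrt{\phi/\pi}<1/9$.
\item\label{A2} $u$ solves \eqref{CH} on $\T_\ell$, with $u(0)\in X_\ell$ and $\norm{u(0)}_{11}\le\ell^2$.
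\end{enumerate}
Hypothesis \ref{A1} is in force throughout. We rely on the following known facts.
\begin{itemize}
\item \emph{Maximum principle.} Let $\beta\ge0$. If $-\Delta z+bz\le\beta$ in $B_L(x_0)$, and $b\ge1$ wherever $z>0$, then
\begin{equation}\label{MP}
z(x_0)\le\beta+4e^{-L/2}\sup_{B_L(x_0)}|z| .
\end{equation}
This follows by comparison with $\beta$ plus a multiple of $\cosh(x_1/\sqrt2)\cosh(x_2/\sqrt2)$, centred at $x_0$.

\item \emph{Gibbs--Thomson limit} \cite[Theorems 3.1 and 3.2, and Section 4]{RT}. Let $\eps\to0$ and let $v_\eps\in C^\infty(\T_1)$. Suppose that the measures $(\frac\eps2|\nabla v_\eps|^2+\frac1\eps W(v_\eps))\de y$ converge to a finite measure $\sigma\omega$, that $v_\eps\to2\chi_\Omega-1$ in $L^1$, and that $-\eps\Delta v_\eps+\frac1\eps W'(v_\eps)$ converges in $C^1$ to a constant $\sigma\lambda/2$. Then $\omega$ is integer $1$-rectifiable, with unit tangent $\tau$ and bounded curvature, and
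\begin{equation}\label{GT}
\int\tau\cdot(\nabla Y)\tau\de\omega=\lambda\int_\Omega\dv Y\qquad\text{for all smooth fields }Y .
\end{equation}
Up to null sets, its multiplicity is odd exactly on the reduced boundary $\partial^*\Omega$. If $\lambda>0$, the multiplicity equals one there, and $\omega$ gives no mass to the points where $\Omega$ has density one.

\item \emph{Alexandrov's theorem} \cite[Theorem 1]{DM}. A subset of $\R^2$ of finite area and perimeter with constant distributional curvature is a finite union of disjoint open discs of equal radii.
\end{itemize}

Differences of solutions and time-reversed adjoint states both satisfy an equation of the form
\begin{equation}\label{lin}
\partial_tz=\Delta(-\Delta z+bz)\quad\text{on }\T_\ell,
\end{equation}
with a smooth coefficient $b(x,t)\ge-1$. We put $Q_b(z)=\int(|\nabla z|^2+bz^2)$.

\begin{lemma}\label{lem:apriori}
Under \emph{\ref{A2}}, the solution is global and smooth, and for all $t\ge0$
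\begin{equation}\label{apriori}
\norm{u}_{11}\le\ell^C,\qquad \norm{\nabla\mu}_\infty+\norm{\partial_tu}_\infty\le\ell^CD^{3/8}.
\end{equation}
If $z$ solves \eqref{lin} and $\norm{b(t)}_{11}\le K$ for all $t$, then $\norm{z(t)}_{11}\le e^{CK^2t}\norm{z(0)}_{11}$.
\end{lemma}

These are routine energy estimates, and they are given in the Appendix. The next lemma is the form of logarithmic convexity that we need. Its point is that the bound involves the total variation of $b$ in time, and not the length of the time interval.

\begin{lemma}\label{lem:logconv}
Let $z$ be a smooth solution of \eqref{lin} with mean zero and $z(0)\ne0$. Then $z(t)\neq0$ for all $t$, and the Dirichlet quotient $\Lambda=Q_b(z)/\norm z_*^2$ satisfies
\begin{equation}\label{logconv}
\ddt\log\norm z_*=-\Lambda,\qquad\Lambda\ge-\tfrac14,\qquad\ddt\sqrt{1+\Lambda}\le\norm{\partial_tb}_\infty .
\end{equation}
\end{lemma}

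\begin{proof}
We have $(\partial_tz,z)_*=-Q_b(z)$, which gives the first identity, and
\[
\ddt Q_b(z)=-2\norm{\partial_tz}_*^2+\int\partial_tb\,z^2 .
\]
Put $y=\norm z^2/\norm z_*^2$. Since $Q_b(z)^2\le\norm{\partial_tz}_*^2\norm z_*^2$, it follows that $\Lambda'\le\norm{\partial_tb}_\infty\,y$ as long as $z\ne0$. From $\norm z^2\le\norm{\nabla z}\norm z_*$ and $b\ge-1$ we get $\Lambda\ge y^2-y$. Hence $\Lambda\ge-\frac14$ and $y\le2\sqrt{1+\Lambda}$, which proves the last inequality. In particular $\Lambda$ is bounded on bounded intervals, so $\norm z_*$ cannot reach zero.
\end{proof}

\section{Uniqueness for almost stationary states}\label{sec:static}

For $u\in X_\ell$, let $\mu=-\Delta u+W'(u)$, let $\bar\mu$ be the mean of $\mu$, and define
\[
\delta=\delta(u)=\norm{\nabla\mu}_\infty+e^{-\sqrt\ell}.
\]
Then $|\mu-\bar\mu|\le\ell\delta$. In this section we study the functions $u\in X_\ell$ with
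\begin{equation}\label{almost}
\E(u)\le\tfrac32\gamma\ell,\qquad\delta(u)\le\ell^{-3}.
\end{equation}

\subsection{Limit shapes}

\begin{lemma}\label{lem:shape}
Let $u=u_\ell$ satisfy \eqref{almost} along a sequence $\ell\to\infty$. Then there are a subsequence and a set
\[
P\in\big\{\{0\},\ \{\mathbf c\},\ \{0,\mathbf c\},\ \{\mathbf a,\mathbf a'\}\big\}
\]
such that the following holds, with $k=\#P$, $\rho=\sqrt{\phi/(k\pi)}$ and $B^p=B_{\ell/5}(\ell p)$ for $p\in P$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\E(u)/\ell\to\sqrt k\,\gamma$, $|\mu|\le C/\ell$ and $\norm u_{C^2}\le C$. Outside the discs $B^p$, $u\to-1$ uniformly.
\item In polar coordinates about $\ell p$, the zero set of $u$ in $B^p$ is a curve $r=R(\theta)$, with $R=\rho\ell+o(\ell)$ and $R'=o(\ell)$. Uniformly in $B^p$,
\begin{equation}\label{profile}
u+q(r-R(\theta))\to0,\qquad\nabla u+q'(r-R(\theta))\,e_r\to0 .
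\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the stress tensor $\St=e(u)I-\nabla u\otimes\nabla u$, which satisfies $\dv\St=\mu\nabla u$.

\emph{Step 1: bounds.} Set $\eps=1/\ell$, $v(y)=u(\ell y)$ and $f(y)=\ell\mu(\ell y)$. Then $-\eps\Delta v+\eps^{-1}W'(v)=f$ and $\norm{\nabla f}_\infty\le1/\ell$. By the compactness theorem in \cite{Mo87}, a subsequence of $v$ converges in $L^1$ to $2\chi_\Omega-1$, where $\Omega\subset\T_1$ is $G$-invariant and $|\Omega|=\phi$. Choose a smooth field $Y$ with $\int_\Omega\dv Y\ne0$. Testing $\dv\St=\mu\nabla u$ with $Y(x/\ell)$ gives $|\int v\dv(fY)|\le C$, so the mean of $f$ is bounded. Thus $|\mu|\le C/\ell$, and we may assume that $f$ converges in $C^1$ to a constant. Evaluating the equation at the extrema of $u$ gives $|u|\le1+C/\ell$. Interior elliptic estimates then give $\norm u_{C^2}\le C$.

\emph{Step 2: the set $\Omega$.} Along a further subsequence, the Gibbs--Thomson limit yields $\omega$ and $\lambda$, with $\omega(\T_1)\le3\gamma/(2\sigma)<1$. By the monotonicity formula, $\omega$ has density at least one at each point of its support. So the support has length less than one, and it misses a horizontal and a vertical line. It therefore lies in the interior of a fundamental square. Near the boundary of this square $\chi_\Omega$ is constant. The constant is zero, since otherwise the isoperimetric inequality would give $\omega(\T_1)\ge2\sqrt{\pi(1-\phi)}>1$. We may thus regard $\Omega$ and $\omega$ as compactly supported in $\R^2$. Taking $Y(y)=y$ in \eqref{GT}, we find
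\begin{equation}\label{mink}
\omega(\R^2)=2\lambda|\Omega|,
\end{equation}
so $\lambda>0$.

To exclude hidden interfaces we use a determinant identity for divergence-free tensors (compare \cite{Serre}). Let $\mathsf A$ and $\chi$ be the convolutions of $\tau\otimes\tau\,\omega$ and $\chi_\Omega$ with a radial mollifier. By \eqref{GT}, the rows of $\mathsf A-\lambda\chi I$ are divergence free and compactly supported. Its determinant is therefore the Jacobian of a compactly supported map, and has integral zero. Since $\det\mathsf A\ge0$, this gives $\lambda\int\chi^2\le\int\chi\operatorname{tr}\mathsf A$. Now, $\omega$-almost every point is either in $\partial^*\Omega$ or a point of density zero for $\Omega$. Removing the mollification, we obtain
\[
\lambda|\Omega|\le\tfrac12\,\omega(\partial^*\Omega).
\]
By \eqref{mink}, $\omega$ is concentrated on $\partial^*\Omega$, where its multiplicity is one. By \eqref{GT} and Alexandrov's theorem, $\Omega$ consists of $k$ equal discs. Hence $\E(u)/\ell\to\sqrt k\,\gamma$, and $k\le2$ because $\sqrt3>\frac32$.

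The group $G$ permutes the set $P$ of centres. Each centre is fixed by a subgroup of index at most two, and every such subgroup contains $-I$. Therefore $P\subset\{0,\mathbf a,\mathbf a',\mathbf c\}$, and $P$ is one of the four sets listed.

Let $\Psi(s)=\int_{-1}^s\sqrt{2W}$, and let $\xi$ be a smooth field on $\T_1$ with $|\xi|\le1$ that equals the outer normal on $\partial\Omega$. Since $\Psi(v)\to\sigma\chi_\Omega$ in $L^1$,
\begin{equation}\label{tilt}
\int_{\T_\ell}\big|\nabla u+\sqrt{2W(u)}\,\xi(x/\ell)\big|^2\le2\E(u)-2\ell\int_{\T_1}\Psi(v)\dv\xi=o(\ell).
\end{equation}

\emph{Step 3: a gradient bound.} Following \cite{Mo85,HT}, we show that
\begin{equation}\label{modica}
\tfrac12|\nabla u|^2\le W(u)+C/\ell .
\end{equation}
Let $\Pi=\frac12|\nabla u|^2-W(u)+\bar\mu u+\frac{u^2}{2\ell}$ and $h=W'(u)-\bar\mu-u/\ell$. It suffices to show that $|\nabla u|^2\le C/\ell$ at a maximum point of $\Pi$. If $\nabla u\ne0$ there, then $(\nabla^2u)\nabla u=h\nabla u$, so $|\nabla^2u|^2\ge h^2$. Consequently
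\[
0\ge\Delta\Pi\ge\ell^{-1}|\nabla u|^2-\ell^{-1}uh+h(\mu-\bar\mu)-\nabla\mu\cdot\nabla u .
\]
Here $uh\le C/\ell$ by Step 1, and the last two terms are $O(\ell^{-2})$. This proves \eqref{modica}.

\emph{Step 4: pointwise information.} We integrate the stress along lines, as in the Hamiltonian identities of \cite{Gui}. Fix $y_0\in\T_1$ and a small $\eta>0$. Take orthonormal coordinates centred at $\ell y_0$, with $e_2=\xi(y_0)$ if $y_0\in\partial\Omega$. Let $S=[-\eta\ell,\eta\ell]^2$. Choose a cut-off $\zeta(x_1)$ supported in $(-\eta\ell,\eta\ell)$, equal to one for $|x_1|\le\eta\ell/2$, with $|\zeta'|\le C/(\eta\ell)$. The function $I(s)=\int\zeta\,\St_{22}(x_1,s)\de x_1$ satisfies
\[
I'(s)=\int\zeta'\,\St_{12}\de x_1+\int\zeta\mu\,\partial_2u\de x_1 .
\]
After an integration by parts in $s$, the last term contributes at most $C\eta$ to any increment of $I$ on $[-\eta\ell,\eta\ell]$. Comparing $I$ with its average, we obtain
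\begin{equation}\label{line}
\sup_{|s|\le\eta\ell}I(s)\le\frac C{\eta\ell}\int_S(|\St_{12}|+|\St_{22}|)+C\eta .
\end{equation}
If $y_0\notin\partial\Omega$ and $\eta$ is small, the integral is $o(\ell)$. If $y_0\in\partial\Omega$, then $\int_Se(u)\le C\eta\ell$ for large $\ell$, and $|\xi(x/\ell)-e_2|\le C\eta$ on $S$. Moreover,
\[
|\St_{12}|+|\St_{22}|\le C\sqrt{e(u)}\,\big|\nabla u+\sqrt{2W(u)}\,e_2\big| .
\]
So by \eqref{tilt} the integral is at most $C\eta^2\ell+o(\ell)$. In both cases the right-hand side of \eqref{line} is at most $C\eta$ for large $\ell$.

By \eqref{modica},
\[
\St_{22}+C/\ell=\big(W(u)-\tfrac12|\nabla u|^2+C/\ell\big)+(\partial_1u)^2
\]
is a sum of two nonnegative, uniformly Lipschitz functions. Its integral along each horizontal segment of $\frac12S$ is at most $C\eta$. Hence both functions are at most $C\sqrt\eta$ on $\frac12S$. Since $\eta$ is arbitrary, they tend to zero along any sequence of points $x$ with $x/\ell\to y_0$.

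For $y_0\notin\partial\Omega$ the axes are arbitrary, so $e(u)\to0$ there. Thus $v\to2\chi_\Omega-1$ locally uniformly off $\partial\Omega$, which completes (i). Using also the points of $\partial\Omega$, we get uniformly in $B^p$
\begin{equation}\label{first}
r^{-1}\partial_\theta u\to0,\qquad|\partial_ru|-\sqrt{2W(u)}\to0 .
\end{equation}

\emph{Step 5: a single layer.} On each ray of $B^p$ the zeros of $u$ are simple and lie at $r=\rho\ell+o(\ell)$. Their number $n\ge1$ is therefore independent of $\theta$. Between consecutive zeros there is a critical point, where $W(u)=o(1)$ by \eqref{first}. Since $e(u)\ge|\partial_r\Psi(u)|$, the energy in $B^p$ is at least $n(2\pi\rho\sigma-o(1))\ell$. By Step 2 it equals $(2\pi\rho\sigma+o(1))\ell$, so $n=1$. The zero set is thus a curve $r=R(\theta)$, with $R'=-\partial_\theta u/\partial_ru=o(\ell)$.

Integrating the second relation of \eqref{first} from $r=R(\theta)$ gives \eqref{profile} on sets where $r-R(\theta)$ is bounded. The same relation shows that, for each $\eta>0$, every point with $|u|\le1-\eta$ lies within a bounded distance of the zero on its ray. Hence \eqref{profile} holds uniformly.
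\end{proof}

\subsection{Approximate radial symmetry}

We now replace the errors $o(1)$ by errors proportional to $\delta$. Let $a_\pm$ be the roots of $W'(a)=\bar\mu$ near $\pm1$.

\begin{lemma}\label{lem:radial}
In the setting of Lemma \ref{lem:shape}, the following holds for large $\ell$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item At distance at least $\rho\ell/8$ from the circles $\partial B_{\rho\ell}(\ell p)$, we have $|\nabla u|\le C\delta$ and $|u-a_\pm|\le C\ell\delta$. The sign is $+$ inside the circles and $-$ outside.
\item $\norm{\partial_\theta u}_{C^1(B^p)}\le\ell^C\delta$ for each $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lop=-\Delta+W''(u)$. Since $q(2)>0.85$, we have $W''(u)\ge1$ outside the layers $\mathcal N=\{|r-R(\theta)|\le2\}$. Part (i) follows by applying \eqref{MP}, with $L=\rho\ell/16$, to $\Lop\,\partial_iu=\partial_i\mu$ and to the equation for $u-a_\pm$.

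For (ii), consider the sector
\[
\Sigma=\{\rho\ell/2<r<3\rho\ell/2,\ 0<\theta<\pi/2\}.
\]
We claim that
\begin{equation}\label{coercive}
Q_{W''(u)}(w)\ge c\,\ell^{-2}\norm w^2\qquad\text{for }w\in H^1_0(\Sigma).
\end{equation}
Let $g_0=-(\partial_1+\partial_2)u$, so that $|\Lop g_0|\le2\delta$. By \eqref{profile}, $g_0\ge c$ on the part of $\mathcal N$ with $-\frac\pi8\le\theta\le\frac{5\pi}8$. We may therefore apply \eqref{MP} to $-g_0$ on discs of radius $\rho\ell/16$ centred in $\overline\Sigma$, and we find $g_0\ge-3\delta$ on $\overline\Sigma$. The function $g=g_0+4\delta$ is then positive on $\overline\Sigma$. It satisfies $\Lop g\ge0$ off $\mathcal N$, and $\Lop g\ge-6\delta$ on $\mathcal N$. Hence
\[
Q_{W''(u)}(w)=\int g^2|\nabla(w/g)|^2+\int\frac{\Lop g}g\,w^2\ge c\int_{\mathcal N}|\nabla(w/g)|^2-C\delta\int_{\mathcal N}w^2 .
\]
Poincar\'e's inequality along the curves $r=R(\theta)+s$, $|s|\le2$, gives
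\[
\int_{\mathcal N}w^2\le C\ell^2\int_{\mathcal N}|\nabla(w/g)|^2 .
\]
As $\delta\le\ell^{-3}$, we obtain $Q_{W''(u)}(w)\ge c\,\ell^{-2}\int_{\mathcal N}w^2$. We also have $Q_{W''(u)}(w)\ge\norm w^2-2\int_{\mathcal N}w^2$. These two bounds give \eqref{coercive}.

Since $2p\in\Z^2$, the function $u$ is even across both coordinate lines through $\ell p$. So $z=\partial_\theta u$ vanishes on the straight sides of $\Sigma$, and $\Lop z=\partial_\theta\mu=O(\ell\delta)$. Let $\zeta$ be a fixed smooth function of $r/\ell$, supported in $|r/\ell-\rho|<\rho/2$ and equal to one for $|r/\ell-\rho|\le\rho/4$. Integrating over $\Sigma$, we have
\begin{equation}\label{ims}
Q_{W''(u)}(\zeta z)=\int\zeta^2z\,\Lop z+\int|\nabla\zeta|^2z^2 .
\end{equation}
By \eqref{coercive}, part (i) and the two reflections, the $L^2$ norm of $z$ on $B_{\ell/4}(\ell p)$ is at most $\ell^C\delta$. Interior estimates for $\Lop$ on unit discs give (ii).
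\end{proof}

\subsection{Rigidity and instability}

Let $U_\ell$ be a minimiser of $\E$ among $G$-invariant functions in $H^1(\T_\ell)$ with mean $m$. It is a smooth steady state. A truncated radial profile, with its radius adjusted to the mass, shows that $\E(U_\ell)\le(\gamma+o(1))\ell$. So Lemma \ref{lem:shape} applies with $k=1$. Translating by $\ell\mathbf c$ if necessary, we place the droplet at the origin. We define
\[
V_\ell=U_{\ell/\sqrt2}\circ\Rot,\qquad E_1=\E(U_\ell)=(\gamma+o(1))\ell,\qquad E_2=\E(V_\ell)=(\sqrt2\gamma+o(1))\ell .
\]
The steady state $V_\ell\in X_\ell$ has droplets at $0$ and $\ell\mathbf c$. By elliptic regularity, each derivative of $U_\ell$ and $V_\ell$ is bounded uniformly in $\ell$.

\begin{theorem}\label{thm:rigid}
Let $\ell$ be large and let $u\in X_\ell$ satisfy \eqref{almost}. Then one of the four steady states
\[
Z\in\{U_\ell,\ U_\ell(\cdot-\ell\mathbf c),\ V_\ell,\ V_\ell(\cdot-\ell\mathbf a)\}
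\]
satisfies
\begin{equation}\label{rigid}
\norm{u-Z}_\infty\le\ell^C\delta(u),\qquad|\E(u)-\E(Z)|\le\ell^C\delta(u)^2 .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to argue along a subsequence as in Lemma \ref{lem:shape}, because the exponents below do not depend on the sequence. Choose $Z$ with the same set $P$ as $u$. Lemma \ref{lem:radial} applies to the droplets of both functions, and $\delta(Z)\le\delta(u)$. Let $\beta=\ell^C\delta(u)$ dominate all the errors in that lemma. We may assume $\beta\le\ell^{-3}$, since otherwise the first estimate in \eqref{rigid} is trivial.

Consider any droplet of $u$ or $Z$. Let $R$ now denote a zero of its angular mean, and let $y(s)$ be the value of this mean at radius $R+s$, for $|s|\le L:=\rho\ell/3$. Then $y+q\to0$ uniformly, and
\[
-y''-\frac{y'}{R+s}+W'(y)=\bar\mu+O(\beta),\qquad y(0)=0,\qquad y(\mp L)=a_\pm+O(\beta).
\]

\emph{Step 1: comparison of two droplets.} For two such triples $(y_i,R_i,\bar\mu_i)$, put
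\[
\nu=\norm{y_1-y_2}_\infty+|\bar\mu_1-\bar\mu_2|+|R_1^{-1}-R_2^{-1}| .
\]
We claim that
\begin{equation}\label{two}
\nu\le C\big(\min\{|\bar\mu_1-\bar\mu_2|,\ |R_1^{-1}-R_2^{-1}|\}+\beta\big).
\end{equation}
Suppose that the bracket is $o(\nu)$ along a subsequence. Set
\[
z=(y_1-y_2)/\nu,\qquad\alpha_1=(\bar\mu_1-\bar\mu_2)/\nu,\qquad\alpha_2=(R_1^{-1}-R_2^{-1})/\nu .
\]
Then
\[
-z''-\frac{z'}{R_1+s}+bz=\alpha_1+\alpha_2\frac{R_1R_2\,y_2'}{(R_1+s)(R_2+s)}+o(1),
\]
where $b-W''(q)\to0$ uniformly and $b\ge1$ for $|s|\ge2$. Any locally uniform limit of $z$ is a bounded solution of
\[
-z''+W''(q)z=\alpha_1-\alpha_2q',\qquad z(0)=0,
\]
with the limiting values of $\alpha_1,\alpha_2$. Testing with $q'$ gives $2\alpha_1=\sigma\alpha_2$. One of these two limits is zero, so both are. The limit of $z$ is then a multiple of $q'$, and it vanishes because $z(0)=0$. Thus $z\to0$ on $[-2,2]$, and $z(\pm L)=O(|\alpha_1|+\beta/\nu)\to0$. The maximum principle on $2\le|s|\le L$ gives $\norm z_\infty\to0$. This contradicts $\norm z_\infty+|\alpha_1|+|\alpha_2|=1$.

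\emph{Step 2: the mass constraint.} Let $(y_p,R_p)$ refer to $u$ and $(\tilde y_p,\tilde R_p)$ to $Z$. Extend each profile beyond $|s|=L$ by its constants $a_\pm$, and put $d=\max_p|R_p-\tilde R_p|$. Droplets of the same function share the value $\bar\mu$, so by \eqref{two} their radii differ by $O(\ell^2\beta)$. Hence $R_p-\tilde R_p=\pm d+O(\ell^2\beta)$, with a sign independent of $p$. By \eqref{two} again,
\begin{equation}\label{shift}
u-Z=\sum_{p\in P}\chi_{B^p}\big[y_p(r-R_p)-y_p(r-\tilde R_p)\big]+O(\ell^{-2}d+\beta).
\end{equation}
For $R$ between $R_p$ and $\tilde R_p$,
\[
\frac{\mathrm d}{\mathrm dR}\int_{B^p}y_p(r-R)\de x=2\pi\int_{-R}^\infty(y_p-a_-)\de s=(4\pi\rho+o(1))\ell .
\]
Since $\int(u-Z)=0$, integrating \eqref{shift} yields $c\,\ell d\le C(d+\ell^3\beta)$. So $d\le C\ell^2\beta$. The profiles are Lipschitz apart from jumps of size $O(\beta)$, and \eqref{shift} now gives $\norm{u-Z}_\infty\le C\ell^2\beta$.

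\emph{Step 3: the energy.} The chemical potential of $Z$ is constant and $u-Z$ has mean zero. The trapezoidal rule therefore gives
\[
\E(u)-\E(Z)=\tfrac12\int(\mu-\bar\mu)(u-Z)+O\Big(\int|u-Z|^3\Big),
\]
and the second estimate follows from the first.
\end{proof}

The state $V_\ell$ is unstable, because one droplet can grow at the expense of the other.

\begin{lemma}\label{lem:unstable}
For large $\ell$ there is a smooth $G$-invariant function $z_\ell$ of mean zero on $\T_\ell$ such that
\[
\norm{z_\ell}_*=1,\qquad\norm{z_\ell}\le1,\qquad\norm{z_\ell}_{11}\le\ell^C,\qquad Q_{W''(V_\ell)}(z_\ell)\le-\ell^{-4}.
\]
\end{lemma}

\begin{proof}
Write $V=V_\ell$ and use polar coordinates about the origin. Differentiating the stationary equation gives
\[
(-\Delta+W''(V))\,\partial_rV=-r^{-2}\partial_rV-2r^{-3}\partial_\theta^2V .
\]
Let $w=\zeta\,\partial_rV$, with $\zeta$ as in \eqref{ims}. By \eqref{profile}, $\norm w^2\ge c\,\ell$. The identity \eqref{ims} on the whole annulus and Lemma \ref{lem:radial}, with $\delta=e^{-\sqrt\ell}$, give
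\[
Q_{W''(V)}(w)\le-\int r^{-2}w^2+\ell^Ce^{-\sqrt\ell}\le-\ell^{-2}\norm w^2 .
\]
The function $z=w-w(\cdot-\ell\mathbf c)$ is $G$-invariant and has mean zero, and its two terms have disjoint supports. Hence
\[
Q_{W''(V)}(z)\le-\ell^{-2}\norm z^2\le-\ell^{-4}\norm z_*^2 .
\]
In particular $\norm{\nabla z}^2\le\norm z^2\le\norm{\nabla z}\norm z_*$, so $\norm z\le\norm z_*$. We take $z_\ell=z/\norm z_*$.
\end{proof}

\section{Construction of the coarsening solution}\label{sec:constr}

\subsection{Length and duration of the descent}

\begin{lemma}\label{lem:length}
Let $u$ satisfy \emph{\ref{A2}}, and suppose that $\E(u(s))\le\frac32\gamma\ell$. Put
\[
h(t)=\operatorname{dist}\big(\E(u(t)),\{E_1,E_2\}\big).
\]
\begin{enumerate}[label=\emph{(\roman*)}]
\item For $s\le t\le e^{\sqrt\ell/4}$,
\begin{equation}\label{length}
\int_s^t\norm{\partial_tu}_\infty\le\ell^C\big(\E(u(s))-\E(u(t))+e^{-\sqrt\ell}\big)^{1/6}.
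\end{equation}
\item For fixed $N$ and large $\ell$, the set $\{t\ge s:h(t)\ge\ell^{-N}\}$ has measure less than $\ell^{C+2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{thm:rigid} gives $h\le\ell^C\delta^2$ when $\delta\le\ell^{-3}$, and this inequality is trivial otherwise. By \eqref{apriori},
\begin{equation}\label{loj}
h\le\ell^C\big(D^{3/4}+e^{-2\sqrt\ell}\big).
\end{equation}
The times at which $D\le e^{-2\sqrt\ell}$ contribute at most $\ell^Ce^{-\sqrt\ell/2}$ to the integral in \eqref{length}. At the other times $h\le\ell^CD^{3/4}$, and so
\[
\norm{\partial_tu}_\infty\le\ell^CD\,D^{-5/8}\le\ell^CD\,h^{-5/6}.
\]
Now use \eqref{dissip} and the fact that the integral of $\operatorname{dist}(\cdot,\{E_1,E_2\})^{-5/6}$ over an interval $J$ is at most $C|J|^{1/6}$. This proves (i). If $h\ge\ell^{-N}$, then \eqref{loj} gives $D\ge\ell^{-C-2N}$. The total dissipation after time $s$ is at most $\frac32\gamma\ell$, so (ii) follows.
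\end{proof}

We now fix two absolute constants. Let $M\ge2$ exceed the exponent $C$ in \eqref{length} by two. Using \eqref{length}, \eqref{apriori} and Theorem \ref{thm:rigid}, choose $N$ so large that the following holds for large $\ell$, for every solution as in Lemma \ref{lem:length} and for times in $[s,e^{\sqrt\ell/4}]$.
\begin{enumerate}[font=\bfseries,label=B\arabic*.,ref=\textbf{B\arabic*}]
\item\label{B1} On any interval during which the energy drops by at most $3\ell^{1-N}$, we have $\int\norm{\partial_tu}_\infty\le\frac12\ell^{-6}$.
\item\label{B2} At any time with $D\le\ell^{-N}$, some $Z$ from Theorem \ref{thm:rigid} satisfies $\norm{u-Z}_\infty\le\frac12\ell^{-6}$ and $|\E(u)-\E(Z)|\le1$.
\end{enumerate}
We say that a solution on $\T_\ell$ is \emph{settled at time $T$} if it satisfies \ref{A2} and
\begin{equation}\label{settled}
\E(u(T))\le E_1+\ell^{-N},\qquad\norm{u(T)-U_\ell}_\infty\le\ell^{-6},\qquad\int_0^T\norm{\partial_tu}_\infty\le\ell^M .
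\end{equation}
The last condition is all that we retain about the earlier generations.

\subsection{One generation}

\begin{theorem}\label{thm:step}
There is an absolute constant $A$ with the following property for large $\ell$. Let $\bar u$ be a solution on $\T_{\ell/\sqrt2}$ that is settled at a time $T\ge1$, and let
\[
\ell^AT\le T'\le e^{\sqrt\ell/4}.
\]
Then there is a solution $v$ on $\T_\ell$, settled at time $T'$, such that
\begin{equation}\label{close}
\sup_{0\le t\le T}\norm{v(t)-\bar u(t)\circ\Rot}_{11}\le e^{-\ell T}.
\end{equation}
\end{theorem}

\begin{proof}
The function $u=\bar u\circ\Rot$ solves \eqref{CH} on $\T_\ell$, and $\norm{u(0)}_{11}\le\ell^2/\sqrt2$. Since $U_{\ell/\sqrt2}$ is a minimiser, \eqref{settled} gives
\[
E_2\le\E(u(t))\le E_2+\ell^{1-N}\qquad\text{for }t\ge T .
\]
By \ref{B1} and \eqref{settled},
\begin{equation}\label{rest}
\int_T^{T'}\norm{\partial_tu}_\infty\le\ell^{-6},\qquad\norm{u(t)-V_\ell}_\infty\le9\ell^{-6}\quad\text{for }T\le t\le T' .
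\end{equation}
We use the times
\[
T_1=\ell^BT,\qquad T_2=\ell^{B+5}T_1,\qquad T_3=T_2+\ell^{C+2N},
\]
where $B$ is a large absolute constant and the last exponent is that of Lemma \ref{lem:length}(ii). The exponents $C$ below do not depend on $B$. Once $B$ is fixed, we choose $A$ so that $T_3+1\le\ell^AT$.

\emph{Step 1: a lower bound for the adjoint state.} Let $p$ solve
\[
-\partial_tp=\Delta\big(-\Delta p+W''(u)p\big)\quad\text{on }[0,T_1],\qquad p(T_1)=z_\ell .
\]
It is smooth, $G$-invariant and of mean zero, and $\norm{p(t)}_{11}\le e^{\ell^CT_1}$ by Lemma \ref{lem:apriori}. We apply Lemma \ref{lem:logconv} with time reversed, noting that $\partial_tW''(u)=6u\,\partial_tu$. By Lemma \ref{lem:unstable} and \eqref{rest}, the Dirichlet quotient of $p$ is at most $-\ell^{-4}+C\ell^{-6}$ at time $T_1$. By \eqref{rest} it stays below $-\frac12\ell^{-4}$ on $[T,T_1]$. On $[0,T]$ it is at most $\ell^{C+2M}$, by the last condition in \eqref{settled}. For $B$ large we conclude that
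\begin{equation}\label{adjoint}
\norm{p(0)}_*\ge\exp\big(\tfrac12\ell^{-4}(T_1-T)-\ell^{C+2M}T\big)\ge\exp\big(\tfrac13\ell^{-4}T_1\big).
\end{equation}

\emph{Step 2: the perturbation.} Let $v$ be the solution with
\[
v(0)=u(0)+\eps\,p(0),\qquad\eps=e^{-\ell^BT_1}.
\]
It satisfies \ref{A2}. The difference $z=v-u$ solves \eqref{lin} with $b=u^2+uv+v^2-1\ge-1$. By Lemma \ref{lem:apriori},
\[
\norm{z(t)}_{11}\le\eps\,e^{\ell^CT_1}\qquad\text{on }[0,T_1],
\]
which gives \eqref{close} for $B$ large. Since $b-W''(u)=3uz+z^2$,
\[
\ddt(z,p)_*=-\int(3uz+z^2)\,zp=O\big(\eps^2e^{\ell^CT_1}\big).
\]
Therefore
\begin{equation}\label{response}
\norm{z(T_1)}_*\ge(z(T_1),z_\ell)_*\ge\tfrac12\eps\norm{p(0)}_*^2\ge\eps .
\end{equation}
On the other hand, \eqref{logconv} gives $\norm{z(T)}_*\le e^{T/4}\eps\norm{p(0)}_*$. With \eqref{adjoint} and \eqref{response}, this shows that $\norm z_*$ grows by a factor at least $\exp(\frac14\ell^{-4}T_1)$ between $T$ and $T_1$. Hence the Dirichlet quotient $\Lambda$ of $z$ satisfies
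\begin{equation}\label{negative}
\Lambda(t_*)\le-\tfrac14\ell^{-4}\qquad\text{for some }t_*\in[T,T_1].
\end{equation}

\emph{Step 3: escape.} We claim that $\E(v(T_2))<E_2-\ell^{-N}$. Suppose not. By \eqref{close} we have $\E(v(T))\le E_2+2\ell^{1-N}$, so \ref{B1} gives $\int_T^{T_2}\norm{\partial_tv}_\infty\le\ell^{-6}$. In view of \eqref{rest}, both $u$ and $v$ are then bounded by $2$ on $[T,T_2]$, and
\[
\int_T^{T_2}\norm{\partial_tb}_\infty\le C\ell^{-6}.
\]
By \eqref{logconv} and \eqref{negative}, $\Lambda\le-\frac15\ell^{-4}$ on $[t_*,T_2]$. With \eqref{response}, this yields
\[
\norm{z(T_2)}_*\ge\exp\big(-\ell^BT_1+\tfrac15\ell^{-4}(T_2-T_1)\big)\ge e^\ell,
\]
which contradicts \eqref{apriori}.

\emph{Step 4: descent.} After time $T_2$, the energy of $v$ stays at distance at least $\ell^{-N}$ from $\{E_1,E_2\}$ until it falls below $E_1+\ell^{-N}$. So Lemma \ref{lem:length}(ii) gives
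\[
E_1\le\E(v(t))\le E_1+\ell^{-N}\qquad\text{for }t\ge T_3 .
\]
Hence $D\le\ell^{-N}$ at some time in $[T_3,T_3+1]$. By \ref{B2} and \ref{B1}, $\norm{v(T')-Z}_\infty\le\ell^{-6}$, where $Z$ is $U_\ell$ or $U_\ell(\cdot-\ell\mathbf c)$. In the second case we translate $v$ by $\ell\mathbf c$. This translation fixes $u$, so it preserves \eqref{close}.

Finally, we use \eqref{close} and \eqref{lin} on $[0,T]$, and \eqref{length} on $[T,T']$, to obtain
\[
\int_0^{T'}\norm{\partial_tv}_\infty\le(\ell/\sqrt2)^M+\ell^CTe^{-\ell T}+\ell^{M-1}\le\ell^M .
\]
Thus $v$ is settled at time $T'$.
\end{proof}

\subsection{Infinitely many generations}

Let $\Theta\ge1$ be a continuous, strictly increasing function such that
\begin{equation}\label{clock}
\ell^A\,\Theta(\ell/\sqrt2)\le\Theta(\ell)\le e^{\sqrt\ell/4}\qquad\text{for all large }\ell .
\end{equation}
It prescribes the time at which the lattice spacing $\ell$ is reached. We denote its inverse by $L(t)$. A function is called limit-periodic if it is a uniform limit of periodic functions.

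\begin{theorem}\label{thm:main}
Assume \emph{\ref{A1}} and \eqref{clock}. Let $\ell_0$ be sufficiently large, and set $\ell_j=2^{j/2}\ell_0$ and $t_j=\Theta(\ell_j)$. Then \eqref{CH} has a classical solution $u\in C([0,\infty);C^9_b(\R^2))$, limit-periodic in space, with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\norm{u(0)-U_{\ell_0}}_{C^9}\le e^{-\ell_0}$, and $u(0)-m$ is the divergence of a bounded field.
\item $\norm{u(t_j)-U_{\ell_j}\circ\Rot^{-j}}_\infty\le2\ell_j^{-6}$ for every $j\ge0$.
\item The limit \eqref{density} exists, and
\[
\frac{\gamma}{2L(t)}\le E(t)\le\frac{2\gamma}{L(t)}\qquad\text{for all }t\ge t_0 .
\]
\end{enumerate}
In particular, there is an absolute constant $\kappa_0>0$ such that one may take $L(t)=\exp(\kappa\sqrt{\log t})$ for any $0<\kappa\le\kappa_0$.
\end{theorem}

\begin{proof}
The steady state $v^0=U_{\ell_0}$ is settled at time $t_0$. By \eqref{clock}, repeated use of Theorem \ref{thm:step} gives solutions $v^j$ on $\T_{\ell_j}$, settled at the times $t_j$. The functions $u^j=v^j\circ\Rot^{-j}$ are periodic solutions in the plane. By \eqref{close} and the Sobolev inequality,
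\[
\sup_{0\le t\le t_j}\norm{u^{j+1}(t)-u^j(t)}_{C^9(\R^2)}\le Ce^{-\ell_{j+1}} .
\]
Since $t_j\to\infty$, they converge in $C^9_b(\R^2)$, uniformly on bounded time intervals, to a classical solution $u$. Moreover,
\begin{equation}\label{tail}
\sup_{0\le t\le t_j}\norm{u(t)-u^j(t)}_{C^9(\R^2)}\le e^{-\ell_j}.
\end{equation}
This gives (ii) and the first part of (i). The function $U_{\ell_0}-m$ and the increments $u^{j+1}(0)-u^j(0)$ are periodic with mean zero. Applying $\nabla\Delta^{-1}$, we write them as divergences of bounded fields. The field for the $j$th increment has size at most $\ell_{j+1}^Ce^{-\ell_{j+1}}$, so the series converges uniformly. This proves (i).

By uniform convergence, $E(t)$ exists and is the limit of the energy densities of $u^j(t)$. It is therefore nonincreasing. From \eqref{tail}, \eqref{apriori} and \eqref{settled} we obtain
\[
E(t_j)=\frac{\gamma+o(1)}{\ell_j},
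\]
where $o(1)\to0$ as $\ell_0\to\infty$, uniformly in $j$. For $t_j\le t\le t_{j+1}$ we have $\ell_j\le L(t)\le\sqrt2\,\ell_j$, and (iii) follows.

Finally, let $\Theta(\ell)=\exp(\kappa^{-2}\log^2\ell)$. For large $\ell$,
\[
\frac{\Theta(\ell)}{\Theta(\ell/\sqrt2)}\ge\ell^{\kappa^{-2}\log\sqrt2},
\]
so \eqref{clock} holds whenever $\kappa^2\le A^{-1}\log\sqrt2$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} gives \eqref{law} and solves \eqref{problem}. Condition \eqref{clock} also admits $L(t)=\exp((\log t)^\alpha)$ with $0<\alpha<\frac12$, and $L(t)=(\log t)^\alpha$ with $\alpha>2$. Examples in dimension three or more are obtained by adding variables on which $u$ does not depend.
\end{remark}

\begin{remark}
The construction also applies in finite volume, which is the setting of \cite{KO}. The same proof shows that $v^J$ obeys the bounds in (iii) on $\T_{\ell_J}$ for $t_0\le t\le t_J$. The constants and the initial length scale are bounded independently of $J$. Since $v^J$ is even in each variable, it also solves the Neumann problem in a square of side $\ell_J/2$.
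\end{remark}

\begin{remark}
The reason that we obtain no power law is the term $\ell^{C+2M}T$ in \eqref{adjoint}. Logarithmic convexity allows the adjoint state to decay at a polynomial rate during the whole previous history, so each generation multiplies the elapsed time by a power of $\ell$. Whether some well-mixed solution of \eqref{CH} satisfies $E(t)\le Ct^{-\alpha}$ at all large times, with $\alpha>0$, remains open.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:apriori}}

Global existence and smoothness in two dimensions are classical, see \cite{EZ}. By \ref{A2} and \eqref{dissip}, $\norm{u(t)}_1\le\ell^C$ for all $t$. Taking the $H^{11}$ scalar product of \eqref{CH} with $u$ gives
\[
\ddt\norm u_{11}^2+\norm{\Delta u}_{11}^2\le\norm{W'(u)}_{11}^2\le C(1+\norm u_\infty^4)\norm u_{11}^2 .
\]
By interpolation,
\[
\norm u_{11}^2\le\norm u_1^{1/3}\norm u_{13}^{5/3},\qquad\norm u_\infty\le C\norm u_{3/2}\le C\norm u_1^{23/24}\norm u_{13}^{1/24}.
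\]
The resulting power of $\norm u_{13}$ is at most $\frac53+\frac16<2$, and $\norm u_{13}\le\norm{\Delta u}_{11}+\norm u_{11}$. Young's inequality therefore gives
\[
\ddt\norm u_{11}^2+\norm u_{11}^2\le\ell^C,
\]
which proves the first bound in \eqref{apriori}. It implies $\norm{\nabla\mu}_8\le\ell^C$. The second bound then follows from the Gagliardo--Nirenberg inequality $\norm f_{C^1}\le C\norm f^{3/4}\norm f_8^{1/4}$, applied to $f=\nabla\mu$.

For \eqref{lin}, the same scalar product gives
\[
\ddt\norm z_{11}^2\le\norm{bz}_{11}^2\le CK^2\norm z_{11}^2,
\]
and Gronwall's lemma yields the last assertion. \qed

\end{document}
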